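\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ld}{\mathsf{ld}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\dv}{\mathsf{div}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\taut}{\mathrm{tAut}}
\newcommand{\tpi}{2\pi\sqrt{-1}}

\title{The Kashiwara-Vergne problem in higher genera\\ and Sylvester's determinant identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alekseev, Kawazumi, Kuno and Naef attached a Kashiwara-Vergne (KV) problem to every framed compact oriented surface with boundary. They proved that it is solvable except for certain framings in genus one. We give a short self-contained proof of this theorem, for all surfaces, all framings and all fields of characteristic zero. It uses neither associators nor Hodge theory, and it does not assume the classical KV theorem.

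We read the second KV equation as the evaluation of a non-commutative determinant. In genus zero, the relevant matrix is a limit of products of diagonal matrices and rank one perturbations of the identity, so its determinant follows from Sylvester's identity $\det(1+XY)=\det(1+YX)$. One more application of this identity adds all the handles at once.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{The Kashiwara-Vergne problem of a framed surface}

The Kashiwara-Vergne (KV) problem of Lie theory \cite{KV78, AT12} asks for an automorphism of a free Lie algebra which carries the Campbell-Hausdorff series to the sum of the generators and has a Jacobian of a prescribed form. In \cite{AKKN}, Alekseev, Kawazumi, Kuno and Naef extended this problem to framed surfaces of any genus, and showed that it governs the formality of the Goldman-Turaev Lie bialgebra. This paper concerns the existence of solutions. We begin by recalling the problem.

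Let $\K$ be a field of characteristic zero, and let $\Sigma$ be a compact connected oriented surface of genus $g$ with $n+1$ boundary components, other than a disk. Fix standard generators $\alpha_i,\beta_i,\gamma_j$ of $\pi_1(\Sigma)$, where $1\le i\le g$ and $1\le j\le n$. A framing $f$ of $\Sigma$ enters the problem only through the rotation numbers $\rot^f(\alpha_i)$, $\rot^f(\beta_i)$, $\rot^f(\gamma_j)$ of the corresponding simple closed curves.

Let $A=\K\langle\langle x_i,y_i,z_j\rangle\rangle$, with $x_i,y_i$ of weight $1$ and $z_j$ of weight $2$, and let $L\subset A$ be the completed free Lie algebra on the same generators. Write $a\mapsto |a|$ for the projection of $A$ onto its quotient $|A|$ by the closed span of commutators. For each generator $t$, the operator $d_t\colon A\to A$ is defined by $a=\varepsilon(a)+\sum_t (d_ta)\,t$, where $\varepsilon(a)$ is the constant term of $a$.

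The group ${\rm Aut}^+(L)$ consists of the filtered automorphisms of $L$ whose associated graded is the identity. They are the exponentials of the derivations $u$ of positive weight. The divergence and the log-Jacobian are given by
\begin{equation}\label{eq:jdef}
\dv(u)=\sum_t |d_t\,u(t)|, \qquad \jj(e^u)=\frac{e^u-1}{u}\,\dv(u).
\end{equation}
An element of $\taut^+(L)$ is a tuple $\tilde F=(F,f_1,\dots,f_n)$ with $F\in{\rm Aut}^+(L)$, $f_j\in\exp(L)$ and $F(z_j)=f_j^{-1}z_jf_j$. With $r(s)=\log((e^s-1)/s)$, put
\begin{align*}
\xi&=\log\Big(\prod_{i=1}^g e^{x_i}e^{y_i}e^{-x_i}e^{-y_i}\prod_{j=1}^n e^{z_j}\Big), &
\omega&=\sum_{i=1}^g[x_i,y_i]+\sum_{j=1}^n z_j,\\
{\bf r}&=\sum_{i=1}^g|r(x_i)+r(y_i)|, &
{\bf p}^f&=\sum_{i=1}^g|\rot^f(\alpha_i)y_i-\rot^f(\beta_i)x_i|.
\end{align*}
Finally, let $\mathcal Z\subset|A|$ be the space of all elements $\sum_j|h_j(z_j)|-|h(\omega)|$ with $h_j\in s\K[[s]]$ and $h\in s^2\K[[s]]$.

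\begin{dfn}[{\cite[\S 6.4]{AKKN}}]\label{dfn:KV}
A solution of the KV problem of type $(g,n+1)$ with framing $f$ is an element $\tilde F\in\taut^+(L)$ such that
\[
\begin{array}{ll}
{\rm KV\,I}: & F(\xi)=\omega,\\[3pt]
{\rm KV\,II}: & R^f(\tilde F):=\jj(F)-\sum_j\rot^f(\gamma_j)\,|\log f_j|+F({\bf r}-{\bf p}^f)\in\mathcal Z.
\end{array}
\]
\end{dfn}

\subsection{Known results}

The classical problem has type $(0,3)$. It was solved by Alekseev and Meinrenken \cite{AM06} by means of Kontsevich's quantization. Alekseev and Torossian \cite{AT12} solved it again using Drinfeld associators and the pentagon equation; see also \cite{AET}. Alekseev and Naef \cite{AN17} showed that the holonomy of the Knizhnik-Zamolodchikov (KZ) connection gives the Goldman-Turaev formality in genus zero. Recently, Kawamura and Maesaka \cite{KM26} used Ecalle's flexion theory to identify the classical KV equations with a part of the regularized double shuffle relations, and thereby with identities between nested sums.

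The proof of existence in positive genus in \cite{AKKN} takes the theorem of \cite{AT12} as input. It determines which series $h_j,h$ occur in type $(0,3)$ for each framing, passes to type $(1,1)$ by formulas of Enriquez \cite{Enriquez}, and then glues solutions inductively along pairs of pants. A second proof is due to Hain \cite{Hain}. It rests on the compatibility of the Goldman bracket and the Turaev cobracket with mixed Hodge structures, and on existence theorems for meromorphic differentials. Taniguchi \cite{Taniguchi} constructs solutions from a given higher genus analogue of a Drinfeld associator.

\subsection{Structure of the paper and main result}

Our purpose is to give an elementary proof of the main result of \cite{AKKN} (Theorem 1.9 there, restated as Theorem 7.1). The proof covers genus zero as well, so we include this case in the statement.

\begin{thm}\label{thm:main}
Over any field $\K$ of characteristic zero, the KV problem of type $(g,n+1)$ with framing $f$ has a solution if and only if one of the following holds:
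\begin{enumerate}
\item[$(i)$] $g\ne1$;
\item[$(ii)$] $g=1$ and $\rot^f(\gamma_j)\neq-1$ for some $j$;
\item[$(iii)$] $g=1$, $\rot^f(\gamma_j)=-1$ for all $j$, and $\rot^f(\alpha_1)=\rot^f(\beta_1)=0$.
\end{enumerate}
\end{thm}

None of the results quoted above is used in the proof. The analytic input consists of one linear differential equation in one variable, Cauchy's integral formula and Euler's product for the sine.

\vspace{1em}
In Section~\ref{sec:det}, we express the log-Jacobian through the logarithm of a non-commutative determinant, and we record Sylvester's identity for this determinant.

\vspace{1em}
In Section~\ref{sec:zero}, we treat genus zero, where the difficulty of the theorem lies. As usual, the monodromy of the KZ equation solves ${\rm KV\,I}$. We place the poles on the unit circle and evaluate at the poles the Taylor polynomials of the solution at the origin. Each step from one Taylor polynomial to the next is given by a rank one perturbation of the identity matrix. The determinant in ${\rm KV\,II}$ is therefore known exactly at every finite stage, and it remains to pass to the limit.

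Both halves of this argument have precedents. Determinants of periods of Fuchsian systems were expressed by Gamma functions in \cite{Varchenko, LS91, Terasoma}, and we borrow from this theory the idea of combining a difference equation with asymptotics. Recovering connection constants from Taylor coefficients is Darboux's method, as in \cite{SS80}. For the KZ equation, such limits underlie the comparison of the two regularizations of multiple zeta values \cite{IKZ}; see \cite{Markarian} for an account by difference equations. What appears to be new is that the rank one recursion proves ${\rm KV\,II}$ directly, for any number of generators.

\vspace{1em}
In Section~\ref{sec:handles}, we pass in one step from type $(0,2g+n+1)$ to type $(g,n+1)$. On each handle we use the substitution of \cite{Enriquez} and \cite[\S 7.1]{AKKN}. A product of two $2\times2$ matrices and Sylvester's identity take the place of the divergence calculations and the gluing construction of \cite{AKKN}.

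\vspace{1em}
In Section~\ref{sec:solve}, we descend from $\C$ to $\Q$, following Drinfeld's argument for associators \cite{Drinfeld}. We then take the framing into account by a correction of weight one, as in \cite[\S 6.6]{AKKN}, and compute the obstruction in genus one.

\begin{rem}
By \cite[Theorem 1.7]{AKKN}, every solution yields a formality isomorphism for the Goldman-Turaev Lie bialgebra. That topological interpretation is a separate statement, which we neither use nor reprove.
\end{rem}

\subsection*{Convention.}

\begin{itemize}
\item Homomorphisms and derivations are continuous. Those of $L$ are extended to $A$, and they act on $|A|$ and entrywise on matrices.
\item We write $[a]_k$ for the component of weight $k$ of an element $a$, and $L_k$, $|A|_k$ for the homogeneous parts of $L$, $|A|$. The image $|L|$ of $L$ in $|A|$ is spanned by the classes of the generators.
\item An element is group-like if it lies in $\exp(L)$. Equivalently, it is group-like for the coproduct $\Delta$ which makes the generators primitive.
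\item Limits and holomorphy of series are understood coefficient by coefficient.
\end{itemize}

\section{Non-commutative log-determinants}
\label{sec:det}

In this section, we collect the linear algebra used in the proof.

\subsection{Definition and basic properties}

Here $A$ may be any completed free associative algebra on finitely many generators of positive weight. Let $A_+=\ker\varepsilon$, and let $E$ be the derivation which acts by $k$ in weight $k$. It is bijective on $|A_+|$. For a square matrix $M$ over $A$, put $\Tr M=\sum_k|M_{kk}|$, so that $\Tr(XY)=\Tr(YX)$.

\begin{dfn}
The {\em log-determinant} of an invertible matrix $M$ over $A$ is the element $\ld(M)\in|A_+|$ such that $E(\ld(M))=\Tr(M^{-1}E(M))$.
\end{dfn}

\begin{lem}\label{lem:ld}
\begin{enumerate}
\item[$(i)$] We have $\ld(MM')=\ld(M)+\ld(M')$, and $\ld$ vanishes on constant matrices.
\item[$(ii)$] If $\varepsilon(M)$ is unipotent, then $\ld(M)=\Tr\log M$. In particular, $\ld(M)=\sum_k|\log M_{kk}|$ for a triangular matrix with diagonal entries in $1+A_+$.
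\item[$(iii)$] The map $\ld$ commutes with homomorphisms of augmented algebras.
\item[$(iv)$] {\rm (Sylvester's identity)} If $X$ and $Y$ are matrices of sizes $N\times N'$ and $N'\times N$ with $\varepsilon(YX)=0$, then $\ld(1+XY)=\ld(1+YX)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the Leibniz rule and the cyclicity of $\Tr$. For (ii), write $M=1+X$. Some power of $X$ has entries in $A_+$, so $\log M$ converges, and $\Tr\log M$ has no constant term. Now sum the identities $E(\Tr X^p)=p\Tr(X^{p-1}E(X))$ with coefficients $(-1)^{p-1}/p$. By (i) and (ii), we have $\ld(M)=\Tr\log(\varepsilon(M)^{-1}M)$ for every invertible $M$, which gives (iii). In (iv), we have $\varepsilon(XY)^2=0$. Hence (ii) applies to both sides, and $\Tr (XY)^p=\Tr (YX)^p$ for all $p\ge1$.
\end{proof}

\subsection{The log-Jacobian cocycle}

Let ${\bf t}$ be the column of generators of $A$. Since $A$ is free, a matrix $M$ is determined by the column $M{\bf t}$. For any automorphism $F$ of $L$, define the matrix $J(F)$ by $F({\bf t})=J(F){\bf t}$.

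\begin{lem}\label{lem:j}
The formula $\jj(F)=\ld(J(F))$ extends \eqref{eq:jdef} to all automorphisms of $L$, and
\[
\jj(GF)=\jj(G)+G(\jj(F)).
\]
\end{lem}

\begin{proof}
Applying $G$ to $F({\bf t})=J(F){\bf t}$ gives $J(GF)=G(J(F))J(G)$. Hence $J(F)$ is invertible, and $\ld\circ J$ satisfies the cocycle identity by Lemma~\ref{lem:ld}. Let $u$ be a derivation of positive weight. By Lemma~\ref{lem:ld}~(ii), $\ld(J(e^{\tau u}))$ is polynomial in $\tau$ in each weight, and its derivative at $\tau=0$ is $\dv(u)$. By the cocycle identity, its derivative at any $\tau$ is $e^{\tau u}\dv(u)$. Integrating from $0$ to $1$, we recover \eqref{eq:jdef}.
\end{proof}

\subsection{The log-determinant of a column}

Let $B=\K\langle\langle w_1,\dots,w_N\rangle\rangle$, with all generators of weight one. Put $w=w_1+\dots+w_N$ and $W={\rm diag}(w_1,\dots,w_N)$, and let ${\bf 1}$ be the column all of whose entries are $1$. The set
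\[
\mathcal G=\{1+CW;\ C\in{\rm Mat}_N(B)\}
\]
is closed under multiplication. For a column ${\bf f}=(f_k)_k$ with entries in $1+B_+$, there is exactly one matrix $P({\bf f})\in\mathcal G$ with $P({\bf f}){\bf 1}={\bf f}$, namely
\[
P({\bf f})=1+CW,\qquad C_{kl}=d_{w_l}f_k.
\]
We set $\lambda({\bf f})=\ld(P({\bf f}))$.

\begin{lem}\label{lem:lambda}
For $T\in\mathcal G$ and $c\in1+B_+$, we have
\[
\lambda(T{\bf f})=\ld(T)+\lambda({\bf f}),\qquad \lambda({\bf f}c)=\lambda({\bf f})+|\log c|.
\]
\end{lem}

\begin{proof}
Uniqueness gives $P(T{\bf f})=TP({\bf f})$, and the first formula follows. Since ${\bf f}c=P({\bf f})({\bf 1}c)$, it implies $\lambda({\bf f}c)=\lambda({\bf f})+\lambda({\bf 1}c)$. Finally, $P({\bf 1}c)=1+{\bf 1}Y$ for the row $Y=((d_{w_l}c)w_l)_l$. As $1+Y{\bf 1}=c$, Sylvester's identity gives $\lambda({\bf 1}c)=|\log c|$.
\end{proof}

\section{Genus zero}
\label{sec:zero}

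In this section, we work over $\K=\C$. Consider the series
\[
h_0(s)=\sum_{p\ge2}\frac{\zeta(p)}{p}(-s)^p=\sum_{m\ge1}\Big(\frac sm-\log\Big(1+\frac sm\Big)\Big),\qquad h(s)=h_0\Big(\frac{s}{\tpi}\Big).
\]
Euler's product for the sine shows that
\begin{equation}\label{eq:euler}
h(s)+h(-s)=-\log\prod_{m\ge1}\Big(1+\frac{s^2}{4\pi^2m^2}\Big)=-\log\frac{\sinh(s/2)}{s/2}=\frac s2-r(s).
\end{equation}
Our goal is the following statement.

\begin{thm}\label{thm:zero}
For every $N\ge1$, there are group-like elements $f_1,\dots,f_N\in B$ such that
\begin{align}
&(f_1^{-1}e^{w_1}f_1)\cdots(f_N^{-1}e^{w_N}f_N)=e^{w},\label{eq:zeroI}\\
&\lambda({\bf f})\equiv\sum_{k=1}^N|h(w_k)|-|h(w)|\quad\text{modulo the span of $|w_1|,\dots,|w_N|$}.\label{eq:zeroII}
\end{align}
\end{thm}

\subsection{A differential equation and its monodromy}

Put $a_k=e^{\tpi\,k/N}$. Let $\Phi$ be the $B$-valued holomorphic function on the open unit disk such that
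\begin{equation}\label{eq:ode}
\Phi'(s)=\sum_{k=1}^N\frac{w_k}{a_k-s}\,\Phi(s),\qquad\Phi(0)=1.
\end{equation}
It is constructed weight by weight by integration, and it continues analytically along any path avoiding the points $a_k$. Its values are group-like, because $\Delta(\Phi)$ and $\Phi\otimes\Phi$ solve the same initial value problem.

We recall the behavior of $\Phi$ at a singular point. In the coordinate $\tau=1-s/a_k$ near $a_k$, or $\tau=1/s$ near $\infty$, the equation reads
\[
\frac{d\Phi}{d\tau}=\Big(-\frac v\tau+K(\tau)\Big)\Phi.
\]
Here $K$ is holomorphic at $0$ and has weight one, and $v=w_k$ or $v=-w$, respectively. A function $H(\tau)\tau^{-v}$ is a solution if and only if $H'=KH-[v,H]/\tau$. This equation has a holomorphic solution with $H(0)=1$. Indeed, one can integrate weight by weight, since $[v,H]$ vanishes at $\tau=0$ at each step. Hence
\begin{equation}\label{eq:local}
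\Phi=H(\tau)\,\tau^{-v}c,\qquad H(0)=1,
\end{equation}
for some constant $c\in B$. This constant is group-like, because it is the limit of $\tau^v\Phi$ as $\tau\to0$ along a ray.

Denote by $c_k$ the constant obtained at $a_k$ from inside the disk, with the principal branch of $\log\tau$. Denote by $c_0$ the constant obtained at $\infty$ along the ray $\arg s=\pi/N$, with any fixed branch.

\begin{lem}\label{lem:monodromy}
We have $(c_1^{-1}e^{\tpi\,w_1}c_1)\cdots(c_N^{-1}e^{\tpi\,w_N}c_N)=c_0^{-1}e^{\tpi\,w}c_0$.
\end{lem}

\begin{proof}
Let $\ell_k$ be the loop which runs from $0$ towards $a_k$, turns once clockwise around $a_k$ and returns. By \eqref{eq:local}, continuation along $\ell_k$ changes $\Phi$ into $\Phi M_k$, where $M_k=c_k^{-1}e^{\tpi\,w_k}c_k$. Hence continuation along $\ell_N$, then $\ell_{N-1}$, and so on, changes $\Phi$ into $\Phi M_1\cdots M_N$. The composite loop is homotopic to a large clockwise circle joined to $0$ by the ray $\arg s=\pi/N$. By \eqref{eq:local} at $\infty$, it changes $\Phi$ into $\Phi\,c_0^{-1}e^{\tpi\,w}c_0$.
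\end{proof}

\subsection{Taylor polynomials}

Write $\Phi(s)=\sum_{m\ge0}\Phi_ms^m$, and put
\[
S_k^{(m)}=\sum_{p=0}^m\Phi_p\,a_k^p,\qquad {\bf S}^{(m)}=\big(S_k^{(m)}\big)_{k=1}^N,\qquad b_m(v)=\prod_{p=1}^m\Big(1+\frac vp\Big).
\]
The generating functions of these sequences are
\begin{equation}\label{eq:gen}
\sum_{m\ge0}S_k^{(m)}s^m=\frac{\Phi(a_ks)}{1-s},\qquad\sum_{m\ge0}b_m(v)s^m=\frac{(1-s)^{-v}}{1-s}.
\end{equation}
The next proposition is the key step of the paper.

\begin{prop}\label{prop:finite}
For all $m\ge0$, we have $\lambda({\bf S}^{(m)})=|\log b_m(w)|$.
\end{prop}

\begin{proof}
By \eqref{eq:gen}, the coefficient of $s^{m-1}$ in \eqref{eq:ode} is $m\Phi_m=\sum_la_l^{-m}w_lS_l^{(m-1)}$. Therefore
\[
S_k^{(m)}=S_k^{(m-1)}+\frac{a_k^m}{m}\sum_{l=1}^Na_l^{-m}w_l\,S_l^{(m-1)}.
\]
In other words, ${\bf S}^{(m)}=(1+XY)\,{\bf S}^{(m-1)}$, where $X$ is the column $(a_k^m/m)_k$ and $Y$ is the row $(a_l^{-m}w_l)_l$. We have $1+XY\in\mathcal G$ and $YX=w/m$. Lemma~\ref{lem:lambda} and Sylvester's identity give
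\[
\lambda({\bf S}^{(m)})=|\log(1+w/m)|+\lambda({\bf S}^{(m-1)}).
\]
Since ${\bf S}^{(0)}={\bf 1}$ and $\lambda({\bf 1})=0$, the claim follows by induction.
\end{proof}

\begin{lem}\label{lem:limit}
For $1\le k\le N$, we have $\lim_{m\to\infty}b_m(w_k)^{-1}S_k^{(m)}=c_k$.
\end{lem}

\begin{proof}
Let $\varphi(s)=\sum_m\varphi_ms^m$ be the coefficient of a fixed word in the series
\[
\sum_{m\ge0}\big(S_k^{(m)}-b_m(w_k)c_k\big)s^m=\frac{\Phi(a_ks)-(1-s)^{-w_k}c_k}{1-s}.
\]
The function $\varphi$ extends holomorphically across the unit circle, except at $a_1,\dots,a_N$. By \eqref{eq:local}, near each $a_l$ it is a polynomial in $\log(1-s/a_l)$ with holomorphic coefficients. This includes the point $s=1$, where the condition $H(0)=1$ removes the pole. Hence $\varphi'(s)=O(\delta^{-3/2})$ on the open disk, where $\delta$ is the distance from $s$ to $\{a_1,\dots,a_N\}$. Cauchy's formula for $\varphi'$ on the circle of radius $1-1/m$ gives
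\[
m\varphi_m=O\Big(\int_0^\pi(m^{-1}+\theta)^{-3/2}\,d\theta\Big)=O(m^{1/2}).
\]
Thus every coefficient of $S_k^{(m)}-b_m(w_k)c_k$ is $O(m^{-1/2})$. The coefficient of $w_k^p$ in $b_m(w_k)^{-1}$ is $O(\log^pm)$, so the product of these two elements tends to zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zero}}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
The matrix ${\rm diag}(b_m(w_k)^{-1})$ belongs to $\mathcal G$. By Lemma~\ref{lem:lambda} and Proposition~\ref{prop:finite},
\[
\lambda\Big(\big(b_m(w_k)^{-1}S_k^{(m)}\big)_k\Big)=|\log b_m(w)|-\sum_k|\log b_m(w_k)|.
\]
The linear terms on the right hand side cancel, and the remaining terms converge as $m\to\infty$. Each coefficient of $\lambda$ is a polynomial in finitely many coefficients of its argument. Hence Lemma~\ref{lem:limit} gives, for the column ${\bf c}=(c_k)_{k=1}^N$,
\[
\lambda({\bf c})=\sum_k|h_0(w_k)|-|h_0(w)|.
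\]
By Lemma~\ref{lem:lambda}, $\lambda({\bf c}\,c_0^{-1})=\lambda({\bf c})-|\log c_0|$, and the last term is linear because $c_0$ is group-like. Define ${\bf f}$ to be the image of ${\bf c}\,c_0^{-1}$ under the rescaling $w_k\mapsto w_k/(\tpi)$. This rescaling commutes with $P$ and $\ld$, so we obtain \eqref{eq:zeroII}. Equation \eqref{eq:zeroI} follows from Lemma~\ref{lem:monodromy}.
\end{proof}

\section{Adding handles}
\label{sec:handles}

In this section, we solve the KV problem over $\C$ up to terms of weight one. We return to the notation of Section~\ref{sec:intro}, and put
\[
R(F)=\jj(F)+F({\bf r}),\qquad\mathcal Y=\mathcal Z+|L|=\mathcal Z\oplus|A|_1.
\]
By Lemma~\ref{lem:j}, any two automorphisms $F,G$ of $L$ satisfy
\begin{equation}\label{eq:R}
R(GF)=\jj(G)+G(R(F)).
\end{equation}

\begin{dfn}
A {\em weak solution} is an element $\tilde F\in\taut^+(L)$ with $F(\xi)=\omega$ and $R(F)\in\mathcal Y$.
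\end{dfn}

\begin{thm}\label{thm:weak}
Over $\C$, weak solutions exist for all $g$ and $n$.
\end{thm}

\begin{proof}
{\em Step 1.} We construct an automorphism $F$ with $F(\xi)=\omega$. Put
\[
v_i=\frac{\ad_{x_i}}{e^{\ad_{x_i}}-1}\,y_i,\qquad\text{so that}\qquad e^{x_i}v_ie^{-x_i}-v_i=[x_i,y_i].
\]
Take $N=2g+n$ in Theorem~\ref{thm:zero}, and apply the homomorphism $B\to A$ given by
\[
w_{2i-1}\mapsto e^{x_i}v_ie^{-x_i},\qquad w_{2i}\mapsto-v_i,\qquad w_{2g+j}\mapsto z_j.
\]
It sends $w$ to $\omega$ and preserves group-like elements. For the rest of this proof, $w_k$, $f_k$, $W$ and $C=(d_{w_l}f_k)$ stand for their images over $A$. Define an endomorphism $F$ of $L$ by
\[
F(e^{x_i})=f_{2i-1}^{-1}\,e^{x_i}f_{2i},\qquad F(y_i)=f_{2i}^{-1}\,v_i\,f_{2i},\qquad F(z_j)=f_{2g+j}^{-1}\,z_j\,f_{2g+j}.
\]
Each $[w_k]_1$ is $\pm y_i$ or $0$. Hence $F$ preserves the weight filtration, and its associated graded $\bar F$ fixes all $y_i,z_j$ and adds a linear combination of $y_1,\dots,y_g$ to each $x_i$. Thus $\bar F$ is invertible, and so is $F$. We have
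\[
F(e^{x_i}e^{y_i}e^{-x_i})=f_{2i-1}^{-1}e^{w_{2i-1}}f_{2i-1},\qquad F(e^{-y_i})=f_{2i}^{-1}e^{w_{2i}}f_{2i}.
\]
Therefore \eqref{eq:zeroI} gives $F(\xi)=\omega$.

\vskip 0.5em
{\em Step 2.} We compute $R(F)$. Introduce the columns ${\bf w}=(w_k)_k$ and
\[
{\bf t}=(x_1,y_1,\dots,x_g,y_g,z_1,\dots,z_n)^T,\qquad
{\bf e}=(e^{x_1}-1,v_1,\dots,e^{x_g}-1,v_g,z_1,\dots,z_n)^T.
\]
Then ${\bf e}=Q{\bf t}$ for a lower triangular matrix $Q$. Since $d_{y_i}(\ad_{x_i}^py_i)=x_i^p$, its diagonal entries are $e^{r(x_i)}$, $e^{-r(x_i)}$ and $1$. Hence $\ld(Q)=0$.

Let $U$ and $V$ be the block diagonal matrices with blocks
\[
U_i=\begin{pmatrix}-1&e^{x_i}\\0&v_i\end{pmatrix},\qquad
V_i=\begin{pmatrix}-w_{2i-1}&e^{x_i}\\0&-1\end{pmatrix}\qquad(1\le i\le g),
\]
followed by the entries $z_1,\dots,z_n$ for $U$, and by the entries $1,\dots,1$ for $V$. The relation $w_{2i-1}e^{x_i}=e^{x_i}v_i$ gives
\begin{equation}\label{eq:VU}
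V{\bf e}={\bf w},\qquad VU=W.
\end{equation}
The definition of $F$ can be rewritten as
\begin{align*}
f_{2i-1}\,e^{r(F(x_i))}\,F(x_i)&=(e^{x_i}-1)-(f_{2i-1}-1)+e^{x_i}(f_{2i}-1),\\
f_{2i}\,F(y_i)&=v_i+v_i(f_{2i}-1),\\
f_{2g+j}\,F(z_j)&=z_j+z_j(f_{2g+j}-1).
\end{align*}
That is, $D\,F({\bf t})={\bf e}+U({\bf f}-{\bf 1})$, where $D$ is the diagonal matrix with entries $f_{2i-1}e^{r(F(x_i))}$, $f_{2i}$ and $f_{2g+j}$. Since ${\bf f}-{\bf 1}=C{\bf w}=CV{\bf e}$, we conclude that
\[
D\,J(F)=(1+UCV)\,Q.
\]
By Sylvester's identity and \eqref{eq:VU},
\[
\ld(1+UCV)=\ld(1+CVU)=\ld(1+CW),
\]
and the right hand side is the image of $\lambda({\bf f})$. Modulo $|L|$, we have $\ld(D)\equiv\sum_i|r(F(x_i))|$, because the elements $f_k$ are group-like. Hence \eqref{eq:zeroII} yields
\[
\jj(F)+\sum_i|r(F(x_i))|\equiv\sum_i|h(v_i)+h(-v_i)|+\sum_j|h(z_j)|-|h(\omega)|\pmod{|L|}.
\]
By \eqref{eq:euler}, $|h(v_i)+h(-v_i)|\equiv-|r(v_i)|=-|r(F(y_i))|$. This proves that $R(F)\in\mathcal Y$.

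\vskip 0.5em
{\em Step 3.} We normalize $F$. The weight two part of $F(\xi)=\omega$ is $\bar F(\omega)=\omega$. Since $\bar F$ also fixes each $z_j$, it preserves $\mathcal Y$. The matrix $J(\bar F^{-1})$ is constant, so $\jj(\bar F^{-1})=0$. By \eqref{eq:R}, the automorphism $\bar F^{-1}F\in{\rm Aut}^+(L)$, together with the elements $\bar F^{-1}(f_{2g+j})$, is a weak solution.
\end{proof}

\section{Solving KV}
\label{sec:solve}

In this section, we pass to an arbitrary ground field and an arbitrary framing. Both steps consist in modifying a weak solution in a given weight.

\subsection{Modifying a weak solution}

For $k\ge1$, let $\mathfrak t_k$ be the finite-dimensional space of tuples $u=(u(x_i),u(y_i),u_j)\in L_{k+1}^{2g}\times L_k^n$. Such a tuple acts on $L$ as the derivation of weight $k$ with $u(z_j)=[z_j,u_j]$. The {\em coordinates} of $\tilde F\in\taut^+(L)$ are the tuples
\[
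F_k=\big([F(x_i)]_{k+1},\ [F(y_i)]_{k+1},\ [\log f_j]_k\big)\in\mathfrak t_k.
\]
They define a bijection between $\taut^+(L)$ and $\prod_{k\ge1}\mathfrak t_k$.

Let dots stand for polynomial expressions in $F_1,\dots,F_{k-1}$ with rational coefficients. The weight $k$ parts of the operators $F$ and $\log F$ both have the form $F_k+\cdots$. The lowest term of $\xi$ is $\omega$, the element ${\bf r}$ has no constant term, and $\dv$ preserves weights. Hence, by \eqref{eq:jdef},
\begin{equation}\label{eq:triangular}
[F(\xi)]_{k+2}=F_k(\omega)+\cdots,\qquad[R(F)]_k=\dv(F_k)+\cdots.
\end{equation}

\begin{lem}\label{lem:modify}
Let $\tilde F$ be a weak solution, and let $u\in\mathfrak t_k$ satisfy $u(\omega)=0$ and $\dv(u)\in\mathcal Y$. Then there is a weak solution whose first $k$ coordinates are $F_1,\dots,F_{k-1},F_k+u$.
\end{lem}

\begin{proof}
The derivation $u$ annihilates $\mathcal Z$ and preserves $|L|$. Therefore $R(e^uF)\in\mathcal Y$ by \eqref{eq:jdef} and \eqref{eq:R}. Moreover, $e^uF(\xi)=\omega$.

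It remains to lift $e^uF$ to $\taut^+(L)$. Define $g_j(\tau)$, polynomial in $\tau$ in each weight, by $g_j'=g_j\,e^{\tau u}(u_j)$ and $g_j(0)=1$. It is group-like, and it equals $1+\tau u_j$ modulo weights greater than $k$. The expression $g_j\,e^{\tau u}(z_j)\,g_j^{-1}$ has zero derivative, so $e^u(z_j)=g_j(1)^{-1}z_j\,g_j(1)$. Hence $e^uF$, together with the elements $g_j(1)\,e^u(f_j)$, belongs to $\taut^+(L)$, and it has the stated coordinates.
\end{proof}

\begin{prop}\label{prop:rational}
Weak solutions exist over $\Q$, and hence over every field of characteristic zero.
\end{prop}

\begin{proof}
Suppose that $\tilde F$ is a complex weak solution whose coordinates $F_1,\dots,F_{k-1}$ are rational. For $k=1$, one is provided by Theorem~\ref{thm:weak}. The space $\mathcal Y$ is graded and defined over $\Q$. By \eqref{eq:triangular}, the conditions $[F(\xi)]_{k+2}=0$ and $[R(F)]_k\in\mathcal Y$ form an inhomogeneous linear system for $F_k$ with rational coefficients. Having a complex solution, it has a rational solution $F_k+u$. The difference $u$ solves the homogeneous system, that is, $u(\omega)=0$ and $\dv(u)\in\mathcal Y$. By Lemma~\ref{lem:modify}, we can make the $k$th coordinate rational without changing the preceding ones.

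Repeating this for $k=1,2,\dots$ produces a sequence of rational coordinates. It defines a weak solution, since the conditions in each weight involve only finitely many coordinates.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $q_j=\rot^f(\gamma_j)+1$, and let $\dv^f(u)=\dv(u)-\sum_j\rot^f(\gamma_j)|u_j|$ for $u\in\mathfrak t_1$. Since $r(s)=s/2+O(s^2)$, every $\tilde F\in\taut^+(L)$ satisfies
\begin{equation}\label{eq:weightone}
[R^f(\tilde F)]_1=\dv^f(F_1)+\frac12\sum_i|x_i+y_i|-{\bf p}^f.
\end{equation}
This element vanishes for every solution of the KV problem, because $\mathcal Z$ has no part of weight one. Conversely, $R^f(\tilde F)-R(F)$ lies in $|L|$, so a weak solution has $R^f(\tilde F)\in\mathcal Z\oplus|A|_1$. It therefore solves the KV problem as soon as \eqref{eq:weightone} vanishes.

\vskip 0.5em
{\em Case 1: $g\neq1$, or $q_j\ne0$ for some $j$.} For $a=\sum_i(\mu_ix_i+\nu_iy_i)\in L_1$, define $u^0,u^1,\dots,u^n\in\mathfrak t_1$ by
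\[
\begin{array}{llll}
u^0\colon&x_i\mapsto[x_i,a]-\nu_i\omega,\quad&y_i\mapsto[y_i,a]+\mu_i\omega,\quad&u^0_l=a\ \text{ for all $l$},\\[3pt]
u^j\colon&x_i\mapsto-\nu_iz_j,&y_i\mapsto\mu_iz_j,&u^j_l=\delta_{jl}\,a.
\end{array}
\]
These are the familiar derivations which correspond to pushing a boundary component along $a$. They annihilate $\omega$, because $\sum_i([-\nu_ib,y_i]+[x_i,\mu_ib])+[b,a]=0$ for every $b\in L$. Using
\[
\sum_td_t[t,a]=(1-2g-n)a,\qquad d_{x_i}\omega=-y_i,\qquad d_{y_i}\omega=x_i,\qquad d_{z_j}[z_j,a]=-a,
\]
we obtain
\[
\dv^f(u^0)=\Big(2-2g-\sum_jq_j\Big)|a|,\qquad\dv^f(u^j)=-q_j|a|\quad(1\le j\le n).
\]
By assumption, at least one of these $n+1$ coefficients is nonzero. Hence every element of $|A|_1$ equals $\dv^f(u)$ for some $u\in\mathfrak t_1$ with $u(\omega)=0$.

Take a weak solution $\tilde F$ from Proposition~\ref{prop:rational}, and choose such a $u$ with $\dv^f(u)=-[R^f(\tilde F)]_1$. Lemma~\ref{lem:modify} applies, since $\dv(u)\in|A|_1\subset\mathcal Y$. It gives a weak solution for which \eqref{eq:weightone} vanishes.

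\vskip 0.5em
{\em Case 2: $g=1$, and $q_j=0$ for all $j$.} Write $x=x_1$ and $y=y_1$. Let $\tilde F\in\taut^+(L)$ be any element satisfying ${\rm KV\,I}$. Modulo the span of the $z_j$, we have $F_1(x)\equiv\mu[x,y]$ and $F_1(y)\equiv\nu[x,y]$ for some $\mu,\nu\in\K$. The component $[\log f_j]_1$ enters $\dv^f(F_1)$ with coefficient $-q_j=0$. Therefore
\[
\dv^f(F_1)=|\nu x-\mu y|.
\]
Now set all $z_j$ equal to zero, which is allowed because $F$ preserves the ideal they generate. Up to weight three, $\xi$ becomes $[x,y]+\frac12[x+y,[x,y]]$. The weight three part of ${\rm KV\,I}$ then reads
\[
\Big[\nu x-\mu y+\frac12(x+y),\,[x,y]\Big]=0.
\]
Since $[x,[x,y]]$ and $[y,[x,y]]$ are linearly independent, $\nu x-\mu y=-\frac12(x+y)$. Thus \eqref{eq:weightone} reduces to
\[
[R^f(\tilde F)]_1=-{\bf p}^f.
\]
If ${\bf p}^f\ne0$, the KV problem has no solution. If ${\bf p}^f=0$, that is, if $\rot^f(\alpha_1)=\rot^f(\beta_1)=0$, then every weak solution solves it, and one exists by Proposition~\ref{prop:rational}.
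\end{proof}

\begin{thebibliography}{99}

\bibitem{AET} A. Alekseev, B. Enriquez and C. Torossian, Drinfeld associators, braid groups and explicit solutions of the Kashiwara-Vergne equations, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 112}, 143--189 (2010)

\bibitem{AKKN} A. Alekseev, N. Kawazumi, Y. Kuno and F. Naef, The Goldman-Turaev Lie bialgebra and the Kashiwara-Vergne problem in higher genera, arXiv:1804.09566v3

\bibitem{AM06} A. Alekseev and E. Meinrenken, On the Kashiwara-Vergne conjecture, Invent. Math. {\bf 164}, 615--634 (2006)

\bibitem{AN17} A. Alekseev and F. Naef, Goldman-Turaev formality from the Knizhnik-Zamolodchikov connection, C. R. Math. Acad. Sci. Paris {\bf 355}, 1138--1147 (2017)

\bibitem{AT12} A. Alekseev and C. Torossian, The Kashiwara-Vergne conjecture and Drinfeld's associators, Ann. of Math. {\bf 175}, 415--463 (2012)

\bibitem{Drinfeld} V. G. Drinfeld, On quasitriangular quasi-Hopf algebras and on a group that is closely connected with ${\rm Gal}(\overline{\Q}/\Q)$, Leningrad Math. J. {\bf 2}, 829--860 (1991)

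\bibitem{Enriquez} B. Enriquez, Elliptic associators, Selecta Math. {\bf 20}, 491--584 (2014)

\bibitem{Hain} R. Hain, Hodge theory of the Turaev cobracket and the Kashiwara-Vergne problem, J. Eur. Math. Soc. {\bf 23} (2021), arXiv:1807.09209

\bibitem{IKZ} K. Ihara, M. Kaneko and D. Zagier, Derivation and double shuffle relations for multiple zeta values, Compos. Math. {\bf 142}, 307--338 (2006)

\bibitem{KV78} M. Kashiwara and M. Vergne, The Campbell-Hausdorff formula and invariant hyperfunctions, Invent. Math. {\bf 47}, 249--272 (1978)

\bibitem{KM26} H. Kawamura and T. Maesaka, Kashiwara-Vergne relation for multiple zeta values, arXiv:2611.37319

\bibitem{LS91} F. Loeser and C. Sabbah, \'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes, Comment. Math. Helv. {\bf 66}, 458--503 (1991)

\bibitem{Markarian} N. Markarian, Harmonic sums and the Galois group of the Mellin-KZ difference equation, arXiv:2609.15463

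\bibitem{SS80} R. Sch\"afke and D. Schmidt, The connection problem for general linear ordinary differential equations at two regular singular points with applications in the theory of special functions, SIAM J. Math. Anal. {\bf 11}, 848--862 (1980)

\bibitem{Taniguchi} T. Taniguchi, Drinfeld associators and Kashiwara-Vergne associators in higher genera, arXiv:2511.00473

\bibitem{Terasoma} T. Terasoma, A product formula for period integrals, Math. Ann. {\bf 298}, 577--589 (1994)

\bibitem{Varchenko} A. N. Varchenko, The Euler beta-function, the Vandermonde determinant, the Legendre equation, and critical values of linear functions on a configuration of hyperplanes. I, Math. USSR-Izv. {\bf 35}, 543--571 (1990)

\end{thebibliography}

\end{document}
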